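\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\height}{\mathrm{height}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\qE}{\mathbf{E}}
\newcommand{\qP}{\mathbf{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tcov}{t_{\mathrm{cov}}}
\newcommand{\taucov}{\tau_{\mathrm{cov}}}
\newcommand{\br}[1]{\left\langle #1\right\rangle}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{claim}[thm]{Claim}
\newtheorem{cor}[thm]{Corollary}

\title[A limit law for cover times of recursive trees]{A limit law for the cover times of random recursive trees and linear preferential attachment trees}
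\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the fluctuations of the cover time of uniform random recursive trees, linear preferential attachment trees and random $d$-ary increasing trees.
The leading term, of order $n(\log n)^2$, was found by Angel, Goldschmidt and Michaeli.
We show that it is followed by an explicit term of order $n\log n\log\log n$, and that the remainder, divided by $n\log n$, has a randomly shifted Gumbel limit law.
This holds for almost every realisation of the growing tree, uniformly in the starting vertex.
We also expand the expected cover time up to an error $o(n\log n)$.
\end{abstract}

\maketitle

A \textbf{linear preferential attachment tree} is grown one vertex at a time.
The tree $T_1$ has only the root, labelled $1$.
To form $T_{n+1}$, join a new vertex $n+1$ to a vertex $v$ of $T_n$ picked with probability proportional to its \textbf{weight} $1+a\deg^+_{T_n}(v)$, where $\deg^+$ counts children.
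Besides $a>0$ we allow $a=0$, which gives the \textbf{uniform random recursive tree} (URRT), and $a=-1/d$ with $d\ge2$ an integer, which gives the \textbf{random $d$-ary increasing tree}.

The \textbf{cover time} $\taucov(T)$ of a finite tree $T$ is the number of steps that a simple random walk takes to visit all of its vertices.
We write $\PP_{T,u}$ and $\E_{T,u}$ when the walk starts at $u$, and put $\tcov(T):=\max_u\E_{T,u}[\taucov(T)]$.

Angel, Goldschmidt and Michaeli~\cite{AGM} proved that $\taucov(T_n)/(n(\log n)^2)$, for the walk started at the root, converges in probability to an explicit constant, and they obtained the matching asymptotics for $\E[\tcov(T_n)]$.
They use Ding's comparison~\cite{Ding} with the Gaussian free field (GFF), whose error term is here of order $n(\log n)^{3/2}$.
Much more is known for the complete binary tree.
There the leading order is due to Aldous~\cite{Aldous}, the second order to Ding and Zeitouni~\cite{DZ}, and tightness about the explicit centring to Belius, Rosen and Zeitouni~\cite{BRZ}.
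The limit law was found by Cortines, Louidor and Saglietti~\cite{CLS} and by Dembo, Rosen and Zeitouni~\cite{DRZ}.
There are also limit laws for biased walks on Galton--Watson trees~\cite{Bai} and, very recently, for planar domains and tori~\cite{LouidorSaglietti,DRZtorus,Zhou} and random regular graphs~\cite{HK}.
For the height of recursive and preferential attachment trees, the logarithmic correction and tightness are known; see Pain and S\'enizergues~\cite{PS}.

In this paper we prove a limit law for $\taucov(T_n)$ for all the values of $a$ above.
The result is \emph{quenched}: it holds with the sequence $(T_n)_{n\ge1}$ held fixed.
We use $\qP$ and $\qE$ for probability and expectation given the growing tree, and $\PP$ and $\E$ for their \emph{annealed} counterparts, which average over the tree as well.

Let $W$ be the principal branch of the Lambert function, and set
\[
  \theta:=\sqrt{1+2W\bigl(a/(2\sqrt e)\bigr)},\qquad
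  \lambda:=e^{\theta^2/2},\qquad
  \gamma:=\lambda\theta,\qquad
  \kappa:=\frac{\gamma}{1+a}.
\]
These satisfy $\theta\gamma=a+\lambda$, and $\gamma,\kappa$ are the constants of \cite{AGM}.
Our centring is
\[
  \mu_n:=\kappa\log n-\theta^{-1}\log\log n .
\]
Let $(\eta_v)_{v\ge1}$ be the GFF on $\bigcup_nT_n$ pinned at the root: $\eta_1=0$, and the increments along edges are independent standard normals.
We shall see that the limits
\begin{equation}\label{eq:limits}
  \bar\eta:=\lim_{n\to\infty}\frac1n\sum_{v\le n}\eta_v,
  \qquad
  Z:=\lim_{n\to\infty}\sum_{v\le n}\bigl(1+a\deg^+_{T_n}(v)\bigr)(\kappa\log n+\eta_v)\,e^{-\theta(\kappa\log n+\eta_v)}
\end{equation}
exist, the first in $L^2(\qP)$ and the second almost surely, and that $0<Z<\infty$.
Let $G$ be an independent standard Gumbel variable, so that $\PP(G\le z)=\exp(-e^{-z})$.

\begin{thm}\label{thm:main}
  Let $a\ge0$, or $a=-1/d$ with $d\ge2$ an integer.
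  There is a constant $c_a\in(0,\infty)$ such that, for almost every sequence $(T_n)_{n\ge1}$ and every $z\in\R$,
  \[
    \max_{u\le n}\left|\,\PP_{T_n,u}\left(\frac{\taucov(T_n)-n\mu_n^2}{2\kappa n\log n}\le z\right)
    -\qE\left[\exp\left(-c_aZe^{-\theta(z-\bar\eta)}\right)\right]\right|\longrightarrow0 .
  \]
  In other words, from any starting vertices,
  \[
    \taucov(T_n)=\kappa^2n(\log n)^2-\frac{2\kappa}{\theta}\,n\log n\log\log n+2\kappa\,\Xi_n\,n\log n,
  \]
  where the quenched law of $\Xi_n$ converges almost surely to the quenched law of
  \[
    \Xi:=\bar\eta+\theta^{-1}\bigl(G+\log(c_aZ)\bigr).
  \]
\end{thm}

Averaging over the tree gives the annealed limit law.
For the URRT we have $\theta=1$ and $\kappa=\sqrt e$, so that
\[
  \frac{\taucov(T_n)}{n\log n}-e\log n+2\sqrt e\,\log\log n\ \xrightarrow{\ d\ }\ 2\sqrt e\;\Xi .
\]
We do not have a closed form for $c_a$.

\begin{cor}\label{cor:expectation}
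  For the same values of $a$, the variable $\Xi$ is integrable, and
  \[
    \frac{\tcov(T_n)-n\mu_n^2}{2\kappa n\log n}\longrightarrow\qE[\Xi]
  \]
  almost surely and in $L^1$. In particular,
  \[
    \E[\tcov(T_n)]=\kappa^2n(\log n)^2-\frac{2\kappa}{\theta}\,n\log n\log\log n+\bigl(2\kappa\,\E[\Xi]+o(1)\bigr)\,n\log n .
  \]
\end{cor}

Here is an informal outline of the proof.
Stop the walk when its local time at the root is $x^2/2$.
The square root of twice the local time then evolves along each branch as a Bessel process of dimension $0$ started at $x$, and the tree is covered if no branch hits $0$.
This representation is also used for the binary tree in \cite{BRZ,DRZ}.
If the tree grows in continuous time, the annealed probability of missing a vertex born by time $t$ is governed by a nonlocal equation of Fisher--KPP type.
After tilting, we read this equation as the forward equation of a single centred particle, which is killed roughly when it becomes negative.
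The ballot theorem gives a factor $t^{-3/2}$ and the Bessel kernel a factor $t^{1/2}$, so the threshold is at $x=\gamma t-\theta^{-1}\log t$.
Locating a front through a Dirichlet problem ahead of it is the strategy of Nolen, Roquejoffre and Ryzhik~\cite{NRR}; see Graham~\cite{Graham} for nonlocal equations.

We then condition on an early part of the tree, as Lalley and Sellke~\cite{LS} did for branching Brownian motion (see also \cite{Aidekon,BDZ}).
This produces $Z$.
Since we condition at a time of order $t^{1/4}$, sharp tail estimates are needed only well ahead of the front, and we never have to describe the clusters of unvisited vertices.
Two independent walks on one tree are very unlikely to miss vertices in the same region, and this gives both the quenched statement and the uniformity in the starting vertex.
Finally, $\bar\eta$ arises when local time is converted into a number of steps, as it does for the binary tree~\cite{CLS,DRZ}.

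Throughout, $c$ and $C$ are positive constants which may depend on $a$ and change between occurrences.

\section{Background}

\subsection{Continuous time construction}

We use the classical embedding, as in \cite{AGM}.
Each vertex $v$ of the current tree $T(t)$ gives birth at rate $\omega_t(v):=1+a\deg^+_{T(t)}(v)$, and vertices are labelled in order of birth.
If $\beta_n$ is the birth time of $n$, then we may take $T_n=T(\beta_n)$.
The total rate with $n$ vertices is $(1+a)n-a$, whatever the shape of the tree.
So the gaps $\beta_{n+1}-\beta_n$ are independent exponentials with these rates, and they are independent of $(T_n)_{n\ge1}$.
Their variances are summable, whence
\begin{equation}\label{eq:beta}
  \beta_n-\frac{\log n}{1+a}\longrightarrow\beta_\infty\in\R\qquad\text{almost surely.}
\end{equation}
Choose $t_n^\pm=\frac{\log n}{1+a}\pm C$ with $\PP(t_n^-\le\beta_n\le t_n^+)\ge1/2$ for all $n$.
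By independence, an increasing property of the tree is at most twice as likely for $T_n$ as for $T(t_n^+)$.
The same holds for decreasing properties and $T(t_n^-)$.

Consider the future birth times $(S_k)$ of the children of a vertex whose present weight is $\omega$.
For $a=0$ they form a Poisson process.
For $a>0$ they form a mixed Poisson process of intensity $\Gamma e^{as}\,ds$, where $\Gamma$ is Gamma distributed with shape $\omega/a$ and scale $a$.
For $a=-1/d$ they are $\omega d$ independent exponentials of rate $1/d$.
In each case the mean intensity at time $s$, which is also the mean weight, equals $\omega e^{as}$, and for compactly supported $f$ with values in $[0,1]$,
\begin{equation}\label{eq:pgf}
  \E\prod_k\bigl(1-f(S_k)\bigr)=\left(1+a\int_0^\infty e^{as}f(s)\,ds\right)^{-\omega/a}.
\end{equation}
When $a=0$ we always read $(1+ah)^{-\omega/a}$ as $e^{-\omega h}$.

It follows that the expected number of lines of descent from the root with births at times $s_1<\dots<s_k\le t$ has density $e^{as_k}$.
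If each line is counted with the weight at time $t$ of its last vertex, the expected number is
\begin{equation}\label{eq:lines}
  e^{at}\,ds_1\cdots ds_k .
\end{equation}
Writing $|v|$ for the depth of $v$, we get for $\alpha>0$
\begin{equation}\label{eq:profile}
  \E\sum_{v\in T(t)}\omega_t(v)\alpha^{|v|}=e^{(a+\alpha)t},
  \qquad
  \E\sum_{v\in T(t)}\alpha^{|v|}\le e^{(|a|+\alpha)t}.
\end{equation}
From now on $\qP$ is conditional on $(T(t))_{t\ge0}$.
This does not affect our results, whose statements do not involve the birth times.

\subsection{Properties of the trees}

Let $v^-$ be the parent of $v$, and $T_n^v$ the subtree of $T_n$ formed by $v$ and its descendants.
Let $R_n$ be the largest expected hitting time of the root in $T_n$.

\begin{lem}\label{lem:trees}
  The limits $\pi_v:=\lim_n|T_n^v|/n$ exist almost surely, and
  \[
    \Sigma:=\sum_{v\ge2}\sup_{n\ge v}\bigl(|T_n^v|/n\bigr)^2
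  \]
  has finite mean. Moreover, $R_n/(n\log n)\to0$ almost surely and in $L^1$.
\end{lem}

\begin{proof}
  The share of the total weight carried by $T_n^v$ is $((1+a)|T_n^v|-a)/((1+a)n-a)$.
  It is within a constant factor of $|T_n^v|/n$, and differs from it by $O(1/n)$.
  For $n\ge v$ it is a P\'olya urn martingale with a $\mathrm{Beta}(1/(1+a),v-1)$ limit.
  By Doob's inequality the $v$th term of $\Sigma$ has mean at most $Cv^{-2}$.

  By \eqref{eq:profile} with $\alpha=e$, we have $\PP(\height(T_n)>k)\le2\exp((|a|+e)t_n^+-k)$.
  So $\height(T_n)/\log n$ is bounded almost surely and in $L^1$.
  The expected time to go from $v$ to $v^-$ is $2|T_n^v|-1$.
  Summing along a path and using Cauchy--Schwarz gives $R_n\le2n\sqrt{\Sigma\cdot\height(T_n)}$, which proves the last assertion.
\end{proof}

By dominated convergence, almost surely $(|T_n^v|/n)_{v\ge2}\to(\pi_v)_{v\ge2}$ in $\ell^2$, where $T_n^v$ is empty for $v>n$.
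Hence the first limit in \eqref{eq:limits} exists, and
\begin{equation}\label{eq:etabar}
  \bar\eta=\sum_{v\ge2}\pi_v(\eta_v-\eta_{v^-}).
\end{equation}

\subsection{Local times on trees}\label{subsec:local}

Let $(B^v)_{v\ge2}$ be independent Brownian motions on $[0,1]$, independent of the tree, and realise the GFF by $\eta_v-\eta_{v^-}=B^v_1$.
For $x>0$ put $\xi^x_1:=x$, and recursively $\xi^x_v:=\varrho^v_1$, where
\begin{equation}\label{eq:sde}
  d\varrho^v_r=dB^v_r-\frac{dr}{2\varrho^v_r},\qquad\varrho^v_0=\xi^x_{v^-},
\end{equation}
with absorption at $0$.
Thus $(\varrho^v)^2$ is a squared Bessel process of dimension $0$, and $d(\varrho^v)^2=2\varrho^v\,dB^v$.
Solutions of \eqref{eq:sde} cannot cross, so $\xi^x_v$ is non-decreasing in $x$.
Also $\xi^x_v\le x+\eta_v$ whenever $\xi^x_v>0$, and $\qP(\xi^x_v=0)=e^{-x^2/(2|v|)}$.

Give the walk on a finite tree independent exponential holding times of mean $1$, and start it at the root.
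Its \textbf{local time} at $v$ is the time spent at $v$ divided by $\deg(v)$.
Stop it when the local time at the root first exceeds $x^2/2$.
The Ray--Knight theorem for trees says that \emph{the local times then have the joint law of $((\xi^x_v)^2/2)_v$}.
Indeed, given the local times outside the subtree of $v$, with value $\ell$ at $v^-$, the walk makes a Poisson$(\ell)$ number of excursions into that subtree, and each leaves a standard exponential local time at $v$.
This is the transition law of $(\varrho^v)^2/2$ over a unit of time; compare \cite{Ding,BRZ}.

Let $Q(x,\cdot)$ be the law of $\xi^x_2$, and $\varphi$ the standard normal density.

\begin{claim}\label{cl:kernel}
  There is a function $J:(0,\infty)\to(0,1]$ with $1-J(r)\le3/(4r)$ such that
  \[
    Q(x,dx')=e^{-x^2/2}\delta_0(dx')+\sqrt{x/x'}\,\varphi(x-x')J(xx')\ind_{\{x'>0\}}\,dx' .
  \]
\end{claim}

\begin{proof}
  Summing over the number of excursions gives the atom at $0$ and the density $xe^{-(x^2+x'^2)/2}I_1(xx')$, where $I_1$ is the modified Bessel function.
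  So $J(r)=\sqrt{2\pi r}\,e^{-r}I_1(r)$.
  Substituting $s=1-u/r$ in $I_1(r)=\frac r\pi\int_{-1}^1\sqrt{1-s^2}\,e^{rs}\,ds$ shows that $J(r)=\E\sqrt{(1-\Gamma/(2r))^+}$, where $\Gamma$ is Gamma distributed with shape $3/2$ and scale $1$.
  The bounds follow.
\end{proof}

\subsection{Random walk estimates}

Let $\Lambda$ be the L\'evy process which moves at velocity $-\gamma$ and makes $N(\theta,1)$ jumps at rate $\lambda$.
It is centred, because $\gamma=\lambda\theta$.
Under $\PP_y$ it starts at $y\ge0$.
For an integer $k\ge1$ and an interval $I$, set
\[
  p_k(y,I):=\PP_y(\Lambda_1,\dots,\Lambda_k\ge0,\ \Lambda_k\in I).
\]
We derive the following from standard results in Appendix~\ref{app:walk}.

\begin{lem}\label{lem:walk}
  These statements hold for $\Lambda$, and also for the process with the opposite increments.
  \begin{enumerate}
    \item[(a)] $\PP_y(\inf_{[0,t]}\Lambda\ge0)\le C(1+y)t^{-1/2}$ and $\E_y[\Lambda_t;\,\inf_{[0,t]}\Lambda\ge0]\le y+C$.
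    \item[(b)] $p_k(y,[y',y'+1])\le C(1+y)(1+(y')^+)k^{-3/2}$ for all $y'\in\R$.
    \item[(c)] There is $c_1>0$ such that, for fixed $\delta>0$ and uniformly in $y,y'\in[\log k,\sqrt k/\log k]$,
    \[
      p_k(y,[y',y'+\delta])=(c_1+o(1))\,\delta yy'k^{-3/2}\qquad\text{as }k\to\infty.
    \]
    \item[(d)] Let $f_y(s):=y/4+(4/\theta)\log(1+s)$ and $\nu:=\inf\{s:\Lambda_s<f_y(s)\}$.
    For all large $y$ we have $\E_y[\Lambda_\nu^+]\le y/2$, and $\E_y[\Lambda_t;\,\nu>t]\ge y/2$ for every $t$.
  \end{enumerate}
\end{lem}

\section{Proofs}

\subsection{The probability of missing a vertex}

Define
\[
  \cC(t,x):=\{\xi^x_v>0\text{ for all }v\in T(t)\},\qquad q(t,x):=1-\PP(\cC(t,x)),
\]
and $q(t,0):=1$.
For $x>0$, the expected number of children of the root in $T(t)$ whose subtree contains a zero of $\xi^x$ is
\begin{equation}\label{eq:h}
  h(t,x):=\int_0^te^{a(t-s)}\int q(s,x')\,Q(x,dx')\,ds .
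\end{equation}
Both $q$ and $h$ are non-decreasing in $t$ and non-increasing in $x$.
By \eqref{eq:pgf}, $q=1-(1+ah)^{-1/a}$.
As a function of $h$, this vanishes at $0$, has slope $1$ there, and has second derivative in $[-(1+a),0]$.
Therefore $\chi:=q/h$ satisfies
\begin{equation}\label{eq:chi}
  0\le1-\chi\le\tfrac{1+a}2\,h .
\end{equation}
Put $m_t:=\gamma t-\theta^{-1}\log t$. Our main estimate is the following.

\begin{prop}\label{prop:tail}
  \textup{(i)} For all large $t$ and all $x=m_t+z\ge1$,
  \[
    h(t,x)\le C\sqrt{x/t}\,(z^++\log t)\,e^{-\theta z}.
  \]
  \textup{(ii)} There is $C_*\in(0,\infty)$ such that, as $t\to\infty$, uniformly in $z\in[2(\log t)^2,t^{1/3}]$,
  \[
    h(t,m_t+z)=(C_*+o(1))\,ze^{-\theta z}.
  \]
\end{prop}

To prove it we represent $h$ by a single particle.
For $x>0$ let
\[
  g(t,x):=e^{\theta(x-\gamma t)}x^{-1/2}h(t,x),\qquad\psi(x):=x^{-1/2}e^{\theta x-x^2/2}.
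\]
Using Claim~\ref{cl:kernel}, $\theta\gamma=a+\lambda$ and $e^{\theta u}\varphi(u)=\lambda\varphi(u-\theta)$, we rewrite \eqref{eq:h} as
\begin{equation}\label{eq:forward}
  g(t,x)=\int_0^te^{-\lambda(t-s)}\left[e^{-\theta\gamma s}\psi(x)+\lambda\int_0^\infty\varphi(x-x'-\theta)J(xx')\chi(s,x')g(s,x')\,dx'\right]ds .
\end{equation}
We now treat $\chi$ as a given function.
A particle is born at an exponential time $S$ of rate $\theta\gamma$, at an independent position $X_S$ with density proportional to $\psi$.
After that its position $X_t$ makes $N(\theta,1)$ jumps at rate $\lambda$.
It survives a jump from $x'$ to $x$ at time $s$ with probability $J(xx')\chi(s,x')\ind_{\{x>0\}}$.
Let $\zeta$ be the time of the fatal jump; the motion continues after $\zeta$.

Iterating \eqref{eq:forward} gives a sum over the number of jumps.
In terms of $h$, the remainder after $k$ iterations is at most $e^{|a|t}t^k/k!$, because $\chi h\le1$.
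Hence, with $c_0:=(\theta\gamma)^{-1}\int_0^\infty\psi$,
\begin{equation}\label{eq:particle}
  g(t,x)\,dx=c_0\,\PP(S\le t<\zeta,\ X_t\in dx).
\end{equation}
Let $Y_t:=X_t-\gamma t$ for $t\ge S$, and $Y_t:=Y_S$ for $t<S$.
After time $S$ the process $Y$ moves as $\Lambda$.
If $(S,X_S)$ is revealed at time $0$, then $Y$ is a martingale, and $\E\sup_{s\le t}Y_s^2\le C(1+t)$.
Since $h$ is monotone in $x$, \eqref{eq:particle} gives
\begin{equation}\label{eq:pointwise}
  h(t,x)\le C\sqrt x\,e^{-\theta y}\,\PP(\zeta>t,\ Y_t\in[y-1,y])\qquad\text{for }x=\gamma t+y\ge1 .
\end{equation}

For large $t$ let $L:=K\log t$. Call the path \textbf{regular} up to time $t$ if
\begin{itemize}
  \item $S\le L/\gamma$, and every subinterval of $[S,t]$ of length $L/\gamma$ contains a jump;
  \item on every subinterval of $[S,t]$ of length $1$, the number of jumps and the total variation of $Y$ are both at most $L$.
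\end{itemize}
All the variables involved have exponential tails.
So we can fix $K\ge11/\theta$ such that the path is regular with probability $1-O(t^{-10})$.

The first claim shows that killing acts as a barrier whose position is known up to $O(\log t)$.

\begin{claim}\label{cl:barrier}
  For large $t$,
  \begin{equation}\label{eq:barrier}
    \PP\Bigl(\inf_{s\le t\wedge\zeta}Y_s<-4L\Bigr)=O(t^{-10}),\qquad\PP(\zeta>t)\le CLt^{-1/2}.
  \end{equation}
  Moreover, if $Y_{s-}$ and $Y_s$ are both at least $b\ge1$, then a jump at time $s$ is fatal with probability at most
  \begin{equation}\label{eq:kill}
    \eps(s,b):=C\bigl((\gamma s+b)^{-2}+e^{-\theta b/2}\bigr).
  \end{equation}
\end{claim}

\begin{proof}
  By \eqref{eq:particle} and $\chi h\le1$, the expected number of jumps in $[0,t]$ which start from $Y_{s-}<-L$ and which the particle survives is at most
  \[
    \frac\lambda{c_0}\int_0^t\int_0^{(\gamma s-L)^+}e^{\theta(x-\gamma s)}x^{-1/2}\,dx\,ds\le Cte^{-\theta L}=O(t^{-10}).
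  \]
  Suppose that there is no such jump and that the path is regular.
  Then $Y\ge-2L$ at birth and just after each survived jump.
  It decreases by at most $L$ before the next jump, and by at most $L$ in the fatal jump.
  This proves the first bound in \eqref{eq:barrier}.

  Let $r\ge L/\gamma$ be such that $k=t-r$ is a positive integer.
  By the Markov property at time $r$, for every interval $I$,
  \begin{equation}\label{eq:upper}
    \PP(\zeta>t,\ Y_t\in I)\le\E\bigl[p_k(Y_r+4L,I+4L);\ \zeta>r,\ Y_r\ge-4L\bigr]+O(t^{-10}).
  \end{equation}
  Take $r<L/\gamma+1$, so that $\E|Y_r|\le CL$.
  The same use of the Markov property, with Lemma~\ref{lem:walk}(a), gives the second bound in \eqref{eq:barrier}.
  Next, \eqref{eq:pointwise}, \eqref{eq:upper} and Lemma~\ref{lem:walk}(b) give, for $y\ge0$ and large $t$,
  \[
    h(t,\gamma t+y)\le C\sqrt{t+y}\,L(y+L)\,t^{-3/2}e^{-\theta y}\le Ce^{-\theta y/2}.
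  \]
  The bound $Ce^{-\theta y/2}$ extends to all $t\ge0$, because $h$ is monotone in $t$ and $h(t,\cdot)\le te^{|a|t}$.
  Now \eqref{eq:kill} follows from \eqref{eq:chi} and Claim~\ref{cl:kernel}.
\end{proof}

\begin{claim}\label{cl:moment}
  The limit $\mathfrak m:=\lim_{t\to\infty}\E[Y_t^+;\,\zeta>t]$ exists, and $0<\mathfrak m<\infty$.
\end{claim}

\begin{proof}
  By \eqref{eq:barrier}, $\zeta$ is almost surely finite. We first show that $\E|Y_\zeta|<\infty$.
  Work up to time $2t$, with $L=K\log(2t)$.
  On a regular path, a jump ending above $4L$ starts above $L$.
  So Claim~\ref{cl:barrier} gives
  \[
    \PP(t<\zeta\le2t,\ |Y_\zeta|>4L)\le\lambda t\,\eps(t,L)\,\PP(\zeta>t)+O(t^{-10})\le CLt^{-3/2}.
  \]
  By Cauchy--Schwarz,
  \[
    \E[|Y_\zeta|;\ t<\zeta\le2t]\le CL^2t^{-1/2}+Ct^{1/2}(Lt^{-3/2})^{1/2},
  \]
  which is summable over powers of two.
  Optional stopping now yields
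  \[
    \E[Y_t;\,\zeta>t]=\E[Y_0]-\E[Y_\zeta;\,\zeta\le t]\longrightarrow\E[Y_0]-\E[Y_\zeta].
  \]
  The negative part of $Y_t$ contributes $O(L^2t^{-1/2})$, by \eqref{eq:barrier} and Cauchy--Schwarz.
  Thus $\mathfrak m$ exists and is finite.

  For positivity, condition on $S$ and on $Y_S=y$, with $y$ large, and measure time from $S$.
  The bound \eqref{eq:kill} still applies, since it decreases in $s$.
  Let $\nu$ be as in Lemma~\ref{lem:walk}(d).
  We have $\int_0^\infty\eps(s,f_y(s))\,ds\le C/y$, so by Lemma~\ref{lem:walk}(a),
  \[
    \E[Y_\zeta;\,\zeta<\nu]\le\lambda\int_0^\infty\eps(s,f_y(s))\,\E_y[\Lambda_s+C;\,\nu>s]\,ds\le C .
  \]
  Stopping at $t\wedge\nu\wedge\zeta$ and using Lemma~\ref{lem:walk}(d), we get
  $\E[Y_t;\,t<\nu\wedge\zeta]\ge y-y/2-C\ge y/4$ for every $t$.
  Since $Y_S$ exceeds any given level with positive probability, $\mathfrak m>0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:tail}]
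  Choose $r\in[t^{1/4},t^{1/4}+1)$ with $k=t-r$ an integer.
  By \eqref{eq:barrier} at time $r$ and the bound $\E Y_r^2\le Cr$,
  \begin{equation}\label{eq:negligible}
    (\log t)^2\,\PP(\zeta>r)\to0,\qquad\E[Y_r;\,Y_r>t^{1/3}]\to0 .
  \end{equation}
  In particular $\E[Y_r^++L;\,\zeta>r]\le C$, by Claim~\ref{cl:moment}.
  So \eqref{eq:upper} and Lemma~\ref{lem:walk}(b) show that the probability in \eqref{eq:pointwise} is at most $C(y^++L)t^{-3/2}$.
  Putting $y=z-\theta^{-1}\log t$ proves (i).

  Fix $\delta\in(0,1)$, and let $I=[y,y+\delta]$ with $y\in[(\log t)^2,t^{1/3}]$.
  We need a lower bound to match \eqref{eq:upper}.
  If the path is regular and $Y\ge2L$ at the times $r,r+1,\dots,t$, then $Y\ge L$ on $[r,t]$.
  Given such a path, a particle alive at time $r$ dies in $(r,t]$ with probability at most
  $L\sum_{j<k}\eps(r+j,L)\le CL/r=o(1)$. Therefore
  \begin{equation}\label{eq:lower}
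    \PP(\zeta>t,\ Y_t\in I)\ge(1-o(1))\,\E\bigl[p_k(Y_r-2L,I-2L);\ \zeta>r,\ Y_r\ge2L\bigr]-O(t^{-10}).
  \end{equation}
  In \eqref{eq:upper} and \eqref{eq:lower}, the values $Y_r\notin[(\log t)^2,t^{1/3}]$ contribute $o(yt^{-3/2})$, by Lemma~\ref{lem:walk}(b) and \eqref{eq:negligible}.
  For the other values Lemma~\ref{lem:walk}(c) applies, and the shifts by $O(L)$ cost only a factor $1+o(1)$.
  By Claim~\ref{cl:moment} and \eqref{eq:negligible}, we obtain uniformly in $y$
  \[
    \PP(S\le t<\zeta,\ Y_t\in I)=(c_1\mathfrak m+o(1))\,\delta yt^{-3/2}.
  \]
  The value $h(t,x)$ lies between the averages of $h(t,\cdot)$ over $[x,x+\delta]$ and $[x-\delta,x]$.
  Using \eqref{eq:particle} and letting $\delta\to0$ gives (ii), with $C_*=c_0c_1\mathfrak m\sqrt\gamma$.
\end{proof}

\subsection{Branching random walks}

As observed in \cite{AGM}, the GFF on the growing tree is a branching random walk.
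We need its additive and derivative martingales.
The truncation argument below is the usual one~\cite{BK,Aidekon}, adapted to include the weights.

Let $\cF_s$ be generated by the growth of the tree up to time $s$ and by the $B^v$ with $v\in T(s)$.
Put $V_s(v):=\gamma s+\eta_{v'}$, where $v'$ is the last ancestor of $v$ in $T(s)$; a vertex counts as its own ancestor.
For a function $F$ of the vertices write
\[
  \br{F}_s:=\sum_{v\in T(s)}\omega_s(v)e^{-\theta V_s(v)}F(v).
\]
Since $e^{(a-\theta\gamma)s}=e^{-\lambda s}$ and $e^{-\theta u}\varphi(u)=\lambda\varphi(u+\theta)$, \eqref{eq:lines} gives the many-to-one formula
\begin{equation}\label{eq:many}
  \E\br{F\bigl((V_r)_{r\le s}\bigr)}_s=\E_0\bigl[F\bigl((-\Lambda_r)_{r\le s}\bigr)\bigr].
\end{equation}
The expected future contribution of a vertex is proportional to its present weight.
So \eqref{eq:many} also holds conditionally on $\cF_r$, and $\br{\cdot}_s$ turns martingales and submartingales of $-\Lambda$ into martingales and submartingales for $(\cF_s)$.
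Set $A_s:=\br1_s$ and $D_s:=\br{V_s}_s$, and for $b\ge0$,
\[
  A_s^b:=\br{\ind_{\{\inf_{r\le s}V_r\ge-b\}}}_s,\qquad
  D_s^b:=\br{(b+V_s)\ind_{\{\inf_{r\le s}V_r\ge-b\}}}_s .
\]
Then $A$ is a non-negative martingale of mean $1$.
The process $D^b$ is a submartingale, as it comes from the positive part of a stopped martingale.

Let $\Omega_b$ be the event that $V_s(v)\ge-b$ for all $s$ and $v$.
On $\Omega_b$ we have $A^b=A$ and $D^b=D+bA$.
Off $\Omega_b$, some vertex contributes more than $e^{\theta b}$ to $A$ when it is born.
By the maximal inequality and Lemma~\ref{lem:walk}(a),
\begin{equation}\label{eq:truncated}
  \PP(\Omega_b^c)\le e^{-\theta b},\qquad\E A_s^b\le C(1+b)s^{-1/2},\qquad\E D_s^b\le b+C .
\end{equation}

\begin{lem}\label{lem:martingale}
  Almost surely $A_s\to0$ and $D_s\to D_\infty\in(0,\infty)$.
  Almost surely, as $s\to\infty$ along powers of two, $A_s\le s^{-1/4}$ eventually and $\br{V_s\ind_{\{V_s>s\}}}_s\to0$.
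\end{lem}

\begin{proof}
  The assertions along powers of two follow from the Borel--Cantelli lemma, using \eqref{eq:truncated} and
  $\E\br{V_s\ind_{\{V_s>s\}}}_s\le s^{-3}\E_0\Lambda_s^4\le C/s$.
  As $A_s$ converges, its limit is $0$.
  Each $D^b$ is bounded in $L^1$, and so converges.
  Hence $D_s$ has a finite limit $D_\infty$, and $\br{(y+V_s)^+}_s\to D_\infty\ge0$ for every $y\in\R$.

  To prove positivity, fix a large $y$ and let
  \[
    M_s:=\br{(y+V_s)\ind_{\{y+V_r\ge f_y(r)\text{ for all }r\le s\}}}_s .
  \]
  By Lemma~\ref{lem:walk}(d), $\E M_s\ge y/2$.
  By Lemma~\ref{lem:walk}(a), for $r\le s$ we have $\E[M_s\mid\cF_r]=\br{F_r}_r$, where $F_r$ is a function of the path up to time $r$ with
  \[
    0\le F_r\le(y+V_r+C)\ind_{\{y+V_r\ge f_y(r)\}}.
  \]
  This martingale is a compensated sum of jumps at births, so $\mathrm{var}(M_s)$ is the expected sum of the squared jumps.
  A birth at $v$ at time $r$ changes the weight of $v$ by $a$, and adds a vertex of weight $1$ with a standard normal displacement.
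  The resulting jump has mean square at most
  \[
    C(1+y+V_r(v))^2e^{-2\theta V_r(v)}\ind_{\{y+V_r(v)\ge f_y(r)\}}\le C_y(1+r)^{-2}e^{-\theta V_r(v)} .
  \]
  Such births occur at rate $\omega_r(v)$, so $\mathrm{var}(M_s)\le C_y\int_0^s(1+r)^{-2}\,\E A_r\,dr\le C_y$.
  By the Paley--Zygmund inequality, $\inf_s\PP(M_s\ge y/4)>0$.
  Since $M_s\le\br{(y+V_s)^+}_s$, it follows that $\PP(D_\infty=0)<1$.

  Finally, the root eventually has at least two children.
  The contributions of their subtrees to $\br{V_s^+}_s$ converge to positive multiples of independent copies of $D_\infty$.
  So $\PP(D_\infty=0)\le\PP(D_\infty=0)^2$, and this probability is $0$.
\end{proof}

With $\delta_n=\gamma\beta_n-\kappa\log n$, the second sum in \eqref{eq:limits} equals $e^{\theta\delta_n}(D_{\beta_n}-\delta_nA_{\beta_n})$.
By \eqref{eq:beta} it converges almost surely, and
\begin{equation}\label{eq:Z}
  Z=e^{\theta\gamma\beta_\infty}D_\infty\in(0,\infty).
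\end{equation}

\subsection{From annealed to quenched}\label{subsec:quenched}

From now on $t$ is large, and $s=s(t)$ is the largest power of two not exceeding $t^{1/4}$.
Let $C_1:=|a|+e+1$, and let $\cG_s$ be the event that $\height(T(s))\le C_1s$ and $\sup_{[0,1]}|B^v|\le s$ for all non-root $v\in T(s)$.
By \eqref{eq:profile}, $\PP(\cG_s^c)\le Ce^{-s}$.

Let $x=m_t+z$ with $-z_0\le z\le(\log t)^2$, where $z_0$ is fixed; constants may depend on $z_0$.
On $\cG_s$, the Brownian terms in \eqref{eq:sde} add up to at most $C_1s^2=o(x)$ along any branch of $T(s)$.
So the Bessel processes on $T(s)$ stay in $[x/2,2x]$, and their total drift along a branch is $O(s/x)$.
Since $m_t-m_{t-s}=\gamma s+o(1)$, we have on $\cG_s$, uniformly in $v\in T(s)$,
\begin{equation}\label{eq:coupling}
  \xi^x_v=m_{t-s}+z+V_s(v)+o(1).
\end{equation}
For $v\in T(s)$, let $U_v$ be the event that $\xi^x$ vanishes at some vertex of $T(t)\setminus T(s)$ whose last ancestor in $T(s)$ is $v$.
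These events are independent given $\cF_s$, and on $\cG_s$ we have $\cC(t,x)=\bigcap_vU_v^c$.
Put $h_v:=h(t-s,\xi^x_v)$.
By \eqref{eq:pgf}, \eqref{eq:coupling} and Proposition~\ref{prop:tail}(i), on $\cG_s$,
\begin{align}
  \PP(\cC(t,x)\mid\cF_s)&=\prod_{v\in T(s)}(1+ah_v)^{-\omega_s(v)/a},\label{eq:product}\\
  \PP(U_v\mid\cF_s)\le\omega_s(v)h_v&\le C\omega_s(v)\bigl((z+V_s(v))^++\log t\bigr)e^{-\theta(z+V_s(v))}.\label{eq:Uv}
\end{align}

\begin{lem}\label{lem:conditional}
  For each fixed $z$, almost surely $\PP(\cC(t,m_t+z)\mid\cF_{s(t)})\to\exp(-C_*D_\infty e^{-\theta z})$ as $t\to\infty$.
\end{lem}

\begin{proof}
  Almost surely some $\Omega_b$ occurs, and $\cG_{s(t)}$ occurs for all large $t$.
  By \eqref{eq:Uv} and Lemma~\ref{lem:martingale}, the vertices with $V_s(v)\notin[(\log t)^3,s]$ contribute
  \[
    O\Bigl((\log t)^3A_s+\br{V_s\ind_{\{V_s>s\}}}_s\Bigr)=o(1)
  \]
  both to $\sum_v\omega_s(v)h_v$ and to $D_s$.
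  For the other vertices, \eqref{eq:coupling} and Proposition~\ref{prop:tail}(ii) give $h_v=(C_*+o(1))V_s(v)e^{-\theta(z+V_s(v))}$ uniformly.
  Thus $\sum_v\omega_s(v)h_v\to C_*D_\infty e^{-\theta z}$.

  Non-zero weights are bounded away from $0$.
  So $e^{-\theta V_s(v)}\le CA_s\le Cs^{-1/4}$ whenever $\omega_s(v)>0$, and by \eqref{eq:Uv}, $h_v\to0$ uniformly over such $v$.
  Taking logarithms in \eqref{eq:product} completes the proof.
\end{proof}

The next lemma shows that the growth of the tree after time $s$ hardly affects the quenched probabilities.

\begin{lem}\label{lem:two}
  Let $x$ be as above, let $\cC=\cC(t,x)$, and let $F$ be $\cF_s$-measurable with $|F|\le1$. Then
  \[
    \E\Bigl[\bigl(\qE[F\ind_{\cC}]-\qE[F\,\PP(\cC\mid\cF_s)]\bigr)^2\Bigr]\le Ce^{-cs}
    \qquad\text{and}\qquad
    \E\Bigl[\max_{v\in T(s)}\qP(U_v)^2\Bigr]\le Ce^{-cs}.
  \]
\end{lem}

\begin{proof}
  Put a second, independent family of Brownian motions on the same tree, and mark the corresponding objects with primes.
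  Let $\mathcal H:=\cF_s\vee\cF'_s$ and
  \[
    \Delta:=\ind_{\cG_s\cap\cG'_s}\sum_{v\in T(s)}\min\bigl\{\PP(U_v\mid\cF_s),\PP(U'_v\mid\cF'_s)\bigr\}.
  \]
  On $\cG_s$, the right side of \eqref{eq:Uv} is at most $Ct\,\omega_s(v)e^{-\theta V_s(v)}$.
  Bounding the minimum by the geometric mean and using \eqref{eq:profile} with $\alpha=e^{\theta^2/4}<\lambda$, we find
  \[
    \E\Delta\le Ct\,e^{-\theta\gamma s}\,\E\sum_{v\in T(s)}\omega_s(v)e^{-\theta(\eta_v+\eta'_v)/2}
    =Ct\,e^{(\alpha-\lambda)s}\le Ce^{-cs}.
  \]

  The variable $\qE[F\,\PP(\cC\mid\cF_s)]$ is the conditional expectation of $\qE[F\ind_\cC]$ given the growth of the tree up to time $s$.
  So the first quantity in the lemma is the difference of their second moments, which equals
  $\E[FF'\,\mathrm{cov}(\ind_\cC,\ind_{\cC'}\mid\mathcal H)]$.
  Given $\mathcal H$, the pairs $(U_v,U'_v)$ are independent.
  Since $|\prod x_i-\prod y_i|\le\sum|x_i-y_i|$ for numbers in $[0,1]$, on $\cG_s\cap\cG'_s$ we have
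  \[
    |\mathrm{cov}(\ind_\cC,\ind_{\cC'}\mid\mathcal H)|\le\sum_v|\mathrm{cov}(\ind_{U_v},\ind_{U'_v}\mid\mathcal H)|\le\Delta .
  \]
  As $\PP(\cG_s^c)\le Ce^{-s}$, this proves the first bound. The second follows from
  \[
    \E\sum_v\qP(U_v\cap\cG_s)^2=\E\Bigl[\ind_{\cG_s\cap\cG'_s}\sum_v\PP(U_v\cap U'_v\mid\mathcal H)\Bigr]\le\E\Delta.\qedhere
  \]
\end{proof}

\begin{prop}\label{prop:quenched}
  Almost every realisation of $(T(t))_{t\ge0}$ has the following property.
  If $t_n\to\infty$, $z_n\to z\in\R$, and $F$ is a bounded measurable function of $(B^v)_{v\ge2}$, then
  \[
    \qE\bigl[F\ind_{\cC(t_n,m_{t_n}+z_n)}\bigr]\longrightarrow\qE\bigl[F\exp(-C_*D_\infty e^{-\theta z})\bigr].
  \]
\end{prop}

\begin{proof}
  The law of $(B^v)$ under $\qP$ does not depend on the tree.
  Fix a countable family of $[0,1]$-valued functions, each depending on finitely many $B^v$, whose span is dense in $L^1$ of this law.
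  If such an $F$ depends on $B^2,\dots,B^k$, then $F\ind_{\{\beta_k\le s\}}$ is $\cF_s$-measurable and equals $F$ for large $s$.
  Apply Lemma~\ref{lem:two} with the Borel--Cantelli lemma, and Lemma~\ref{lem:conditional} with dominated convergence under $\qP$.
  Almost surely, we get the stated limit for all $F$ in the family, for constant rational $z_n=z$, and along each of the grids $j^{-1}\mathbb N$.

  The event $\cC(t,x)$ decreases in $t$ and increases in $x$, while $m_t$ changes by at most $\gamma/j$ between large neighbouring grid points.
  The limit is continuous in $z$, so letting $j\to\infty$ extends the convergence to all $(t_n)$ and $(z_n)$.
  Approximation in $L^1$ extends it to all $F$.
\end{proof}

\subsection{From local time to cover time}

Run the continuous-time walk of Section~\ref{subsec:local} on $T_n$, starting at the root.
Let $\sigma_n(\ell)$ be the time at which the local time at the root first exceeds $\ell$.
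Let $\tilde\tau_n$ be the time at which this walk covers $T_n$, and write the local time at the root at that moment as $\ell_n^*=(x_n^*)^2/2$, with $x_n^*>0$. Then
\begin{equation}\label{eq:sandwich}
  \sigma_n(\ell_n^*-)\le\tilde\tau_n\le\sigma_n(\ell_n^*),\qquad\qP(x_n^*\le x)=\qP(\cC(\beta_n,x)).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  Fix a realisation of the tree for which the almost sure statements above hold.
  Convergence in probability and the symbol $o_p$ refer to $\qP$.

  \emph{The walk from the root.}
  Put $H_n(\ell):=\sigma_n(\ell)-2(n-1)\ell$.
  The time $\sigma_n(\ell)$ is the sum of the local times multiplied by the degrees, and the degrees in $T_n$ of the vertices of $T_n^v$ add up to $2|T_n^v|-1$.
  So for each $x$, the pair $(\ind_{\{x_n^*\le x\}},H_n(x^2/2))$ has the law of $(\ind_{\cC(\beta_n,x)},\hat H_n(x))$, where
  \[
    \hat H_n(x):=\sum_{v=2}^n(2|T_n^v|-1)\,\frac{(\xi^x_v)^2-(\xi^x_{v^-})^2}2=\sum_{v=2}^n(2|T_n^v|-1)\int_0^1\varrho^v_r\,dB^v_r .
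  \]
  The variables $x^{-1}\int_0^1\varrho^v\,dB^v$ are centred and orthonormal in $L^2(\qP)$.
  For fixed $v$ they converge in $L^2(\qP)$ to $B^v_1$ as $x\to\infty$, because
  $\qE(\varrho^v_r/x-1)^2\le\qE((\varrho^v_r/x)^2-1)^2\le4|v|/x^2$.
  By \eqref{eq:etabar} and the $\ell^2$ convergence of the subtree sizes,
  \begin{equation}\label{eq:clock}
    \frac{\hat H_n(x)}{2nx}\longrightarrow\bar\eta\quad\text{in }L^2(\qP)\text{ as }n,x\to\infty .
  \end{equation}
  We also see that $H_n$, which is a L\'evy process, is centred with $\qE H_n(\ell)^2\le8\Sigma n^2\ell$.
  By Doob's inequality, for each fixed $b$,
  \begin{equation}\label{eq:window}
    \sup_{|x-\mu_n|\le b}\bigl|H_n(x^2/2)-H_n(\mu_n^2/2)\bigr|=o_p(n\log n),
  \end{equation}
  since $x^2/2$ ranges over an interval of length $O(\log n)$.

  By \eqref{eq:beta}, $\mu_n+z=m_{\beta_n}+z_n$ with $z_n\to z-\gamma\beta_\infty-\theta^{-1}\log(1+a)$.
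  Set $c_a:=(1+a)C_*$.
  For bounded Lipschitz $f$, Proposition~\ref{prop:quenched} with $F=f(\bar\eta)$, together with \eqref{eq:Z}, \eqref{eq:clock} and \eqref{eq:window}, gives
  \[
    \qE\left[f\left(\frac{H_n(\mu_n^2/2)}{2n\mu_n}\right);\ x_n^*\le\mu_n+z\right]\longrightarrow\qE\bigl[f(\bar\eta)\exp(-c_aZe^{-\theta z})\bigr].
  \]
  As $0<Z<\infty$, this says that under $\qP$,
  \begin{equation}\label{eq:joint}
    \left(x_n^*-\mu_n,\ \frac{H_n(\mu_n^2/2)}{2n\mu_n}\right)\xrightarrow{\ d\ }\left(\frac{G+\log(c_aZ)}\theta,\ \bar\eta\right).
  \end{equation}
  By \eqref{eq:sandwich}, \eqref{eq:window} and the tightness of $x_n^*-\mu_n$,
  \[
    \tilde\tau_n=n\mu_n^2+2n\mu_n(x_n^*-\mu_n)+H_n(\mu_n^2/2)+o_p(n\log n).
  \]
  Finally, $\tilde\tau_n$ is a sum of $\taucov(T_n)$ standard exponentials which are independent of the discrete walk.
  So $\qE(\tilde\tau_n-\taucov(T_n))^2=\qE\taucov(T_n)\le2n^2$, the last bound coming from summing the commute times across the edges.
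  Since $\mu_n\sim\kappa\log n$, the theorem follows for $u=1$.

  \emph{Other starting vertices.}
  Let $v^*$ be the last vertex found by the walk from the root.
  Build a walk from $u$ by running an independent walk from $u$ until it hits the root, and then following the walk from the root.
  If the first part avoids $v^*$, the two cover times differ by exactly its length, whose mean is at most $R_n=o(n\log n)$.
  Given $v^*$, the first part visits $v^*$ with probability $|u\wedge v^*|/|v^*|$, where $u\wedge v^*$ is the last common ancestor.
  The limit law is continuous, so it suffices to prove that
  \begin{equation}\label{eq:start}
    \max_{u\le n}\qE\bigl[|u\wedge v^*|/|v^*|\bigr]\longrightarrow0 .
  \end{equation}

  Fix an integer $z$, and let $t=\lceil\beta_n\rceil$, $s=s(t)$ and $x=m_t+z$.
  By Lemma~\ref{lem:two} and the Borel--Cantelli lemma, we may assume that $\max_v\qP(U_v)\to0$, and that $\height(T(s))\le C_1s$ for large $n$.
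  If $x_n^*>x$, then $v^*$ is unvisited at time $\sigma_n(x^2/2)$. Hence
  \[
    \qP\bigl(x_n^*>x,\ |v^*|\le\sqrt t\bigr)\le n\exp\bigl(-x^2/(2\sqrt t)\bigr)\to0 .
  \]
  If $|u\wedge v^*|>C_1s$, then $v^*$ lies outside $T(s)$ and has the same last ancestor in $T(s)$ as $u$. Hence
  \[
    \max_{u\le n}\qP\bigl(x_n^*>x,\ |u\wedge v^*|>C_1s\bigr)\le\max_v\qP(U_v)\to0 .
  \]
  As $s/\sqrt t\to0$, the upper limit of the left side of \eqref{eq:start} is at most $\limsup_n\qP(x_n^*\le m_t+z)$.
  This tends to $0$ as $z\to-\infty$, by \eqref{eq:joint} and the boundedness of $m_t-\mu_n$.
\end{proof}

\subsection{Expected cover time}

Write $\Pi(t,x):=\qP(\cC(t,x))$ for $x>0$, and $\Pi(t,x):=0$ for $x\le0$.
To pass to expectations we need tail bounds which are uniform in $t$.

\begin{lem}\label{lem:tails}
  There is $t_1$ such that, for all $z\ge0$,
  \[
    \E\sup_{t\ge t_1}\bigl(1-\Pi(t,m_t+z)\bigr)\le Ce^{-cz}
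    \qquad\text{and}\qquad
    \E\sup_{t\ge t_1}\Pi(t,m_t-z)\le Ce^{-cz}.
  \]
\end{lem}

\begin{proof}
  We may assume that $z$ is large.
  For the first bound, monotonicity allows us to consider only integer $t$.
  By Proposition~\ref{prop:tail}(i), the sum of $q(t,m_t+z)$ over $t_1\le t\le e^{\theta z/2}$ is at most $Cz^{3/2}e^{-\theta z/2}$.

  For $t>e^{\theta z/2}$ the estimates of Section~\ref{subsec:quenched} apply.
  By Lemma~\ref{lem:two}, replacing each $\Pi(t,m_t+z)$ by $\qE[\PP(\cC(t,m_t+z)\mid\cF_s)]$ costs in total at most $\sum_{t>e^{\theta z/2}}Ce^{-cs(t)}\le Ce^{-z}$.
  By \eqref{eq:truncated} and the inequalities of Doob and Markov, the following hold outside an event of probability $Ce^{-cz}$: the event $\Omega_z$ occurs, $\cG_{s(t)}$ occurs for all $t>e^{\theta z/2}$, and
  \[
    \sup_rD_r^z+\sum_{j\ge1}jA^z_{2^j}\le e^{\theta z/2}.
  \]
  In that case \eqref{eq:Uv} gives, for all such $t$ simultaneously,
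  \[
    1-\PP(\cC(t,m_t+z)\mid\cF_s)\le Ce^{-\theta z}\bigl(D_s^z+A_s^z\log t\bigr)\le Ce^{-\theta z/2}.
  \]
  This proves the first bound.

  For the second, Proposition~\ref{prop:quenched} shows that $\Pi(t,m_t)$ has an almost sure limit which is less than $1$.
  So we can fix $t_0$ such that $\Pi^*:=\sup_{t\ge t_0}\Pi(t,m_t)$ has mean less than $1$. Take $t_1\ge2t_0$.
  Let $v_0=1$, and let $v_j$ and $v'_j$ be the first and second children of $v_{j-1}$.
  The subtrees of $v'_1,v'_2,\dots$ are disjoint, and give independent copies $\Pi^*_1,\Pi^*_2,\dots$ of $\Pi^*$.
  The birth time of $v'_j$ is a sum of $j+1$ independent exponentials of rate at least $1/2$, and $\eta_{v'_j}$ is $N(0,j)$.
  Put $r=z/(2\gamma)$ and $k=\lfloor\delta z\rfloor$.
  For small $\delta>0$, the event
  \[
    \mathcal B:=\{\beta_{v'_j}>r\text{ or }\eta_{v'_j}>z/2\text{ for some }j\le k\}
  \]
  has probability at most $Ce^{-cz}$.
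  Only those $t$ with $x=m_t-z>0$ matter, and for them $t-r\ge t/2\ge t_0$.
  Off $\mathcal B$, for each $j\le k$ we have $\xi^x_{v'_j}\le m_t-z/2\le m_{t-r}$, and the subtree of $v'_j$ grows for at least $t-r$ units of time.
  Hence $\Pi(t,m_t-z)\le\qP(\mathcal B)+\prod_{j\le k}\Pi^*_j$.
  The right side does not depend on $t$, and its mean is at most $Ce^{-cz}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:expectation}]
  The variable $\ell_n^*$ is a stopping time for the Poisson process of excursions from the root.
  By Wald's identity, $\qE\sigma_n(\ell_n^*)=(n-1)\qE(x_n^*)^2$.
  The difference $\sigma_n(\ell_n^*)-\tilde\tau_n$ is the time taken to return to the root after covering, so its mean lies in $[0,R_n]$.
  Also $\qE\tilde\tau_n=\E_{T_n,1}[\taucov(T_n)]$, and $\tcov(T_n)$ exceeds this by at most $R_n$. Thus
  \begin{equation}\label{eq:wald}
    \bigl|\tcov(T_n)-(n-1)\qE(x_n^*)^2\bigr|\le R_n .
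  \end{equation}

  By \eqref{eq:beta}, \eqref{eq:sandwich} and Lemma~\ref{lem:tails}, the sequence $\qE(x_n^*-\mu_n)^2$ is almost surely bounded.
  It is also bounded in $L^1$.
  Indeed, $m_{t_n^\pm}-\mu_n=O(1)$, and Lemma~\ref{lem:tails} applies to the right sides of
  \[
    \PP(x_n^*>x)\le2\,\E[1-\Pi(t_n^+,x)],\qquad\PP(x_n^*\le x)\le2\,\E[\Pi(t_n^-,x)].
  \]
  By \eqref{eq:joint} and Fatou's lemma, $\log Z$ is integrable.
  So is $\bar\eta$, by Lemma~\ref{lem:trees}, and $\qE\bar\eta=0$.
  Uniform integrability, first under $\qP$ and then under $\PP$, now gives $\qE[x_n^*-\mu_n]\to\qE[\Xi]$ almost surely and in $L^1$.
  The result follows from \eqref{eq:wald}, Lemma~\ref{lem:trees} and
  \[
    \qE(x_n^*)^2=\mu_n^2+2\mu_n\qE[x_n^*-\mu_n]+\qE(x_n^*-\mu_n)^2.\qedhere
  \]
\end{proof}

\begin{thebibliography}{99}

\bibitem{Aidekon} E.~A\"id\'ekon, \emph{Convergence in law of the minimum of a branching random walk}, Ann. Probab. \textbf{41} (2013), 1362--1426.

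\bibitem{Aldous} D.~Aldous, \emph{Random walk covering of some special trees}, J. Math. Anal. Appl. \textbf{157} (1991), 271--283.

\bibitem{AGM} O.~Angel, C.~Goldschmidt and P.~Michaeli, \emph{Cover times of random recursive trees and linear preferential attachment trees}, arXiv:2611.18353.

\bibitem{Bai} T.~Bai, \emph{On the cover time of $\lambda$-biased walk on supercritical Galton--Watson trees}, arXiv:1905.05613.

\bibitem{BRZ} D.~Belius, J.~Rosen and O.~Zeitouni, \emph{Barrier estimates for a critical Galton--Watson process and the cover time of the binary tree}, arXiv:1702.03189.

\bibitem{BK} J.~D.~Biggins and A.~E.~Kyprianou, \emph{Measure change in multitype branching}, Adv. in Appl. Probab. \textbf{36} (2004), 544--581.

\bibitem{BDZ} M.~Bramson, J.~Ding and O.~Zeitouni, \emph{Convergence in law of the maximum of nonlattice branching random walk}, arXiv:1404.3423.

\bibitem{CLS} A.~Cortines, O.~Louidor and S.~Saglietti, \emph{A scaling limit for the cover time of the binary tree}, arXiv:1812.10101.

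\bibitem{DRZ} A.~Dembo, J.~Rosen and O.~Zeitouni, \emph{Limit law for the cover time of a random walk on a binary tree}, arXiv:1906.07276.

\bibitem{DRZtorus} A.~Dembo, J.~Rosen and O.~Zeitouni, \emph{Limit law for Brownian cover time of the two dimensional torus}, arXiv:2610.03555.

\bibitem{Ding} J.~Ding, \emph{Asymptotics of cover times via Gaussian free fields: bounded-degree graphs and general trees}, Ann. Probab. \textbf{42} (2014), 464--496.

\bibitem{DZ} J.~Ding and O.~Zeitouni, \emph{A sharp estimate for cover times on binary trees}, arXiv:1104.0434.

\bibitem{Doney} R.~A.~Doney, \emph{Local behaviour of first passage probabilities}, arXiv:1006.5316.

\bibitem{Graham} C.~Graham, \emph{The Bramson correction for Fisher--KPP equations with nonlocal diffusion}, arXiv:2005.04524.

\bibitem{GX} I.~Grama and H.~Xiao, \emph{Conditioned local limit theorems for random walks on the real line}, arXiv:2110.05123.

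\bibitem{HK} L.~Hartung and A.~Klippel, \emph{Second-order cover time of random regular graphs}, arXiv:2610.26363.

\bibitem{Kozlov} M.~V.~Kozlov, \emph{On the asymptotic behavior of the probability of non-extinction for critical branching processes in a random environment}, Theory Probab. Appl. \textbf{21} (1976), 791--804.

\bibitem{LS} S.~P.~Lalley and T.~Sellke, \emph{A conditional limit theorem for the frontier of a branching Brownian motion}, Ann. Probab. \textbf{15} (1987), 1052--1061.

\bibitem{LouidorSaglietti} O.~Louidor and S.~Saglietti, \emph{A limit in law for the cover time and last visited vertex of wired planar domains}, arXiv:2602.21277.

\bibitem{NRR} J.~Nolen, J.-M.~Roquejoffre and L.~Ryzhik, \emph{Convergence to a single wave in the Fisher--KPP equation}, Chinese Ann. Math. Ser. B \textbf{38} (2017), 629--646.

\bibitem{PS} M.~Pain and D.~S\'enizergues, \emph{Correction terms for the height of weighted recursive trees}, arXiv:2101.01156.

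\bibitem{Zhou} Y.~Zhou, \emph{A limit law for the cover time of the two-dimensional discrete torus}, arXiv:2610.01852.

\end{thebibliography}

\appendix
\section{Ballot estimates for the L\'evy process}\label{app:walk}

\begin{proof}[Proof of Lemma~\ref{lem:walk}]
  The random walk $(\Lambda_k)_{k\in\mathbb N}$ is centred and non-lattice, and has moments of all orders.
  None of the arguments below depends on the sign of the increments.

  (a) A centred walk of finite, positive variance started at $y\ge0$ stays non-negative for $k$ steps with probability at most $C(1+y)k^{-1/2}$~\cite{Kozlov}.
  This gives the first bound.
  The process $\Lambda$ passes below $0$ either continuously or by a Gaussian jump from a non-negative position.
  Given that such a jump crosses $0$, its mean overshoot is bounded uniformly in that position.
  Optional stopping gives the second bound.

  (b) This is the usual splitting into three parts; compare \cite[Lemma~2.1]{BDZ}.
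  The first third of the walk must stay non-negative, which has probability at most $C(1+y)k^{-1/2}$.
  The last third, reversed and started from $(y')^++1$, must do the same, which has probability at most $C(1+(y')^+)k^{-1/2}$.
  Given these increments, the sum of the remaining ones must lie in a specified unit interval, which has probability at most $Ck^{-1/2}$.

  (c) We use \cite[Theorem~1.4]{GX}; see also \cite[Proposition~18]{Doney}.
  It applies to a centred non-lattice walk with variance $\sigma^2>0$ and a finite moment of some order greater than $2$.
  If $\alpha_k\to0$ and $k^{1/4}\alpha_k\ge1$, it states that for fixed $\delta>0$,
  \[
    p_k(y,[y',y'+\delta])\sim\frac{2\delta\,\mathcal V(y)\,y'}{\sqrt{2\pi}\,\sigma^3k^{3/2}}
  \]
  uniformly in $y\in[0,\alpha_k\sqrt k]$ and $y'\in[1/\alpha_k,\alpha_k\sqrt k]$.
  Here $\mathcal V(y)$ is $y$ plus the mean overshoot below $0$ of the walk started at $y$, and $\mathcal V(y)/y\to1$ by the renewal theorem.
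  Take $\alpha_k=1/\log k$.

  (d) By (a), $\PP_y(\nu>t)\le C(1+y)t^{-1/2}$, so $\E_y\log(1+\nu)\le2\log(1+y)+C$.
  Since $\Lambda_\nu\le f_y(\nu)$, we get $\E_y[\Lambda_\nu^+]\le y/4+C\log(2+y)\le y/2$ for large $y$.
  By optional stopping, $\E_y[\Lambda_t;\,\nu>t]=y-\E_y[\Lambda_\nu;\,\nu\le t]\ge y/2$.
\end{proof}

\end{document}
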